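# Attractor ladder and critical temperature of entanglement of a membrane-in-the-middle optomechanical system in the extremely-large-amplitude regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** A membrane that swings over an optical wavelength sweeps its cavity through resonance many times per cycle. The resulting oscillations and their entanglement have so far been known from numerical integration. In this article, we treat both analytically in the limit of fast passage through resonance. Firstly, we prove that each passage reduces to an explicit velocity kick. The kicks produce a ladder of coexisting attractors, whose number grows at least as the square root of the laser power times the mechanical quality factor. Then, we obtain the logarithmic negativity of the linearized fluctuations in closed form. It is independent of the initial state and of phase diffusion. At the instant when the cavity frequency $\omega_c$ rises through the laser frequency, the state is entangled below, and separable above, the temperature $T_*=5\hbar\dot\omega_c/(2k_B\gamma_m)$, where $\gamma_m$ is the mechanical damping rate. For parameters previously studied at 1 mK, this leading-order formula gives about 100 K.

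**Keywords:** optomechanics, self-sustained oscillation, multistability, entanglement, membrane-in-the-middle system, extremely-large-amplitude regime

## 1 Introduction

Radiation pressure couples the light in a cavity to the motion of a mechanical resonator [1]. Besides its uses in sensing and cooling, this coupling can sustain mechanical oscillations and entangle the resonator with the light.

At small amplitudes, the oscillation is nearly sinusoidal. Its attractor diagram is given by a Bessel series [2], which has recently been analysed asymptotically [3] and explored in experiment [4]. At large amplitudes, the resonator is kicked whenever it crosses the resonance, and Poot et al. [5] estimated the net work of these kicks for slow passage. Gao et al. [6] extended this estimate to the extremely-large-amplitude regime (ELAR), where the amplitude is comparable with the wavelength, and solved the energy balance numerically. We take the kick picture and the idea of amplitude locking from these works.

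In a membrane-in-the-middle optomechanical system (MIMOS) [7], the cavity frequency is periodic in the position of the membrane. Gao, Lei, Du and Long [8] integrated its equations in the ELAR. They found coexisting sawtooth-edged limit cycles and, at 1 mK, pulses of entanglement synchronized with the resonance crossings. Their cavity is swept through resonance faster than it decays, so the slow-passage formulas do not apply. Other studies of oscillating membranes [9–11] use a sinusoidal ansatz or numerical integration. To our knowledge, there is no existence proof or count of these cycles, and no formula for their entanglement.

Entanglement on other optomechanical limit cycles has also been computed numerically [12,13]. The effect of phase diffusion [14] on it was left open in [13]. High-temperature entanglement is known in several other settings:

- Stationary intracavity entanglement was predicted up to about 20 K for a resonator with quality factor $10^5$ [15].
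- A thermal initial state does not prevent entanglement in a closed system [16], or with a light pulse if thermal decoherence is slow on the scale of a mechanical period [17].
- A less restrictive condition on the coupling strength holds in the amplification stage that precedes self-oscillation [18].
- The continuum of outgoing modes stays entangled with a hot resonator [19], and entanglement with a propagating field has been reported experimentally [20].

In this article, we study the model of [8] for fast passage. We prove that arbitrarily many stable sawtooth cycles can coexist, and give an explicit lower bound on their number. We then find the late-time entanglement between the membrane and the single intracavity mode on these cycles, with phase diffusion included. Its temperature threshold is sharp and is set by the sweep rate of the cavity.

Sec. 2 sets up the equations and the limit. Sec. 3 derives the kick law and the attractor ladder. Sec. 4 treats the entanglement, and Sec. 5 summarizes the results.

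## 2 Hamiltonian and Dynamical Equations

The membrane has mass $m$, frequency $\omega_m$, damping rate $\gamma_m$, reflectivity $0<r<1$ and rest position $q_s$. The cavity has length $L_c$ and amplitude decay rate $\kappa_c$. The laser has frequency $\omega_l$, wavelength $\lambda$ and power $P$. The Hamiltonian of [8] is

$$
\mathcal H=\hbar[\omega_c(\hat q)-\omega_l]\hat a^\dagger\hat a+\frac{\hat p^2}{2m}+\frac{m\omega_m^2}{2}(\hat q-q_s)^2+\hbar\alpha_L(\hat a+\hat a^\dagger)+\mathcal H_\kappa+\mathcal H_\gamma, \tag{1}
$$

with $\alpha_L^2=2\kappa_cP/\hbar\omega_l$. The last two terms describe the baths. At the operating point of [8], $q_s=\lambda/8$ and

$$
\omega_c-\omega_l=\frac{c}{L_c}\varphi(y),\qquad \varphi(y)=\arcsin(r\sin\pi y),\qquad y=\frac{4(q-q_s)}{\lambda}.
$$

The resonances lie at the integers $y=j$, where $\varphi_y(j)=(-1)^j\pi r$.

We measure time in units of $1/\omega_m$ and define

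$$
\gamma=\frac{\gamma_m}{\omega_m},\qquad \kappa=\frac{\kappa_c}{\omega_m},\qquad D=\frac{c}{L_c\omega_m},\qquad u=\frac{32\pi P}{m\omega_m^2\lambda^2\omega_l}. \tag{2}
$$

Writing the mean field as $-i\alpha_Lb/(\omega_m\sqrt D)$, we obtain the classical equations

$$
\dot y=v,\qquad \dot v=-y-\gamma v-\frac{u\kappa}{\pi}\varphi_y|b|^2,\qquad \dot b=-zb+\sqrt D, \tag{3}
$$

where $z=\kappa+iD\varphi(y)$.

Let $Q,\Pi$ be the mechanical fluctuations in zero-point units, and let $\delta a$ be the cavity fluctuation. After a constant phase rotation, the linearized Langevin equations of [8] read

$$
\begin{aligned}
\dot Q&=\Pi,\qquad \dot\Pi=-\Omega Q-\gamma\Pi-2\,\mathrm{Re}(G^*\delta a)+\xi,\\
\delta\dot a&=-z\,\delta a-iGQ+\sqrt{2\kappa}\,a_{in},
\end{aligned}\tag{4}
$$

with $G=\sqrt{u\kappa D/\pi}\,\varphi_yb$ and $\Omega=1+(u\kappa/\pi)\varphi_{yy}|b|^2$. We need only symmetrized moments, so we treat these variables as classical. The independent white noises satisfy

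$$
\langle\xi(t)\xi(t')\rangle=\gamma(2n_{th}+1)\delta(t-t'),\qquad \langle a_{in}(t)a_{in}^*(t')\rangle=\tfrac12\delta(t-t'),
$$

where $n_{th}$ is the thermal occupation at the bath temperature $T$.

Without noise, Eq. (4) is the variational equation of Eq. (3), with $(Q,\Pi,\delta a)=(\delta y,\delta v,\sqrt{u\kappa/\pi D}\,\delta b)$. One solution is the *flow vector* $(\delta y,\delta v,\delta b)=(\dot y,\dot v,\dot b)$, which represents a shift of time.

We work in the *fast-passage limit*

$$
\kappa^2/D\to0,\qquad D/\kappa^3\to0,\qquad u,\gamma,r\ \text{fixed}. \tag{5}
$$

The first condition makes a crossing short compared with the photon lifetime. The second is used to erase the memory of earlier crossings. In [8], $\kappa^2/D\approx0.31$, $D/\kappa^3\approx0.06$, $\gamma=0.01$ and $u\approx2.7\,P/\mathrm W$.

Below, $o(1)$ refers to the limit (5) unless stated otherwise, and $C$ denotes constants independent of $\kappa$ and $D$. Note that $e^{-\kappa/C}$ is smaller than every power of $1/D$.

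## 3 Classical dynamics

We first describe the limiting motion, which we call the *kick model*. Between the integers, $\dot v=-y-\gamma v$. A membrane that reaches $y=j$ with velocity $v_c$ leaves with velocity

$$
v_+=v_c-(-1)^j\frac{u}{|v_c|}. \tag{6}
$$

A crossing is *rising* if the cavity frequency increases, that is, if $(-1)^jv_c>0$. Otherwise it is *falling*. In terms of $w=v_c^2/u$, rising and falling crossings act respectively as

$$
f_-(w)=w-2+\frac1w,\qquad f_+(w)=w+2+\frac1w. \tag{7}
$$

The terms $\pm2$ form the teeth of the limit cycle and cancel over a period. The term $1/w$ is positive in both cases and supplies the gain.

We call an orbit *regular* if it meets the integers with $w>0$, and with $w>1$ at rising crossings. No kick then reverses the motion. By Liouville's formula, a free arc of duration $t$ multiplies variations of $v^2$ by $e^{-\gamma t}$. Hence the derivative of the return map over a loop of duration $t_p$ is

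$$
\Lambda=e^{-\gamma t_p}\prod_{\text{crossings}}\left(1-w^{-2}\right). \tag{8}
$$

**Theorem 1.**

*(i) For any $u,\gamma>0$, every regular cycle of the kick model with $|\Lambda|<1$ is the limit of an exponentially stable limit cycle of Eq. (3).*

*(ii) Fix $u>0$ and $0<\mu_0<1$, and let $\gamma$ be small enough. Sufficiently far into the limit (5), each positive integer $k$ with*

$$
\mu_0\le\mu\equiv\frac{\pi\gamma k^2}{u}\le2-\mu_0
$$

*has its own trapping region, which contains a periodic orbit. All orbits in this region turn at $|y|=k+O(1/k)$. If $\mu\le5/4$, they all converge to one exponentially stable limit cycle.*

Since $\mu_0$ is arbitrary, the numbers of coexisting attractors and of stable limit cycles are asymptotically at least

$$
\sqrt{\frac{2u}{\pi\gamma}}\qquad\text{and}\qquad\sqrt{\frac{5u}{4\pi\gamma}}\qquad(\gamma\to0). \tag{9}
$$

The amplitudes are locked near multiples of $\lambda/4$ and extend up to $2\sqrt{P/(m\omega_m\gamma_m\omega_l)}$.

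To connect the kick model with Eq. (3), we split the field into an adiabatic part $b_s=\sqrt D/z$ and a ringing part $\beta=b-b_s$.

**Lemma 1.** *Take a section at a non-integer value of $y$, and a compact interval of velocities whose kick orbits are regular up to their return. Let $F$ be their return map. Allow initial fields $|\beta|\le K/(\kappa\sqrt D)$, with $K$ a large constant. Then the solutions of Eq. (3) converge to the kick orbits and return with $|\beta|<K/(\kappa\sqrt D)$. In the coordinates $(v,\kappa\beta/\sqrt D)$, their return map converges to $(F(v),0)$, uniformly together with its first derivatives.*

**Proof of Theorem 1.** Suppose that $F$ maps the interval into its interior. By Lemma 1, the true return map sends a compact convex set into its interior. This gives a trapping region and, by Brouwer's theorem, a periodic orbit. If also $|F'|<1$, the true map is a contraction. This proves (i).

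For (ii), we compute the kick map as $\gamma\to0$ with $\mu$ in the stated range. The outward crossing is falling at exactly one of $y=\pm k$. We start there, with $w$ in a compact subset of $(0,\infty)$. The membrane receives the kick $f_+$, turns within a distance $O(1/k)$ with negligible loss, and receives $f_-$ on its way back.

It next crosses the $2k-1$ inner resonances, with $v^2=k^2-y^2+O(1)$. Three effects change $w$ on the way to the opposite end:

- The alternating terms $\pm2$ sum to $+2$.
- The gains sum to $O\big(\sum_{|j|<k}(k^2-j^2)^{-1}\big)=O(k^{-1}\ln k)$.
- Damping removes $(2\gamma/u)\int|v|\,|dy|=\mu+O(\gamma k)$.

At the opposite end the kicks are $f_-$ and then $f_+$. On the return swing the alternating terms sum to $-2$. The return map therefore tends uniformly to

$$
F_\mu(w)=(f_+\circ f_-)\big[(f_-\circ f_+)(w)+2-\mu\big]-2-\mu. \tag{10}
$$

Now $f_+\ge4$ everywhere, and $f_-$ increases for $w>1$. The second, third and fourth outer crossings are thus entered with values at least $4$, $17/4-\mu$ and $f_-(17/4-\mu)$. They are all regular, and $F_\mu\ge2-\mu$.

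For large $w$, $F_\mu=w-2\mu+O(1/w)$. So $F_\mu$ maps $[0.95(2-\mu),w_2]$ into its interior for large $w_2$, with a margin uniform in $\mu$. The same holds for the kick map at small $\gamma$.

If $\mu\le5/4$, every crossing has $w>1/\sqrt2$, and Eq. (8) gives $|\Lambda|<1$ on the whole interval. We finish by applying Lemma 1 on a section half a cell before the starting resonance, parametrized by $w$. ∎

**Proof of Lemma 1: the orbits.** Surround each resonance by a window $|y-j|\le M/\sqrt D$. The constant $M$ will be sent to infinity after the limit (5).

Assume provisionally that $|v|\le C$, and that $|v|\ge1/C$ near the integers. Regular kick orbits satisfy these bounds with a margin. Outside the windows, we then have

$$
\int|\dot b_s|\,dt\le\frac{C}{\sqrt D}\int\frac{dt}{\varphi^2}\le\frac CM,\qquad \kappa\int|b_s|^2dt=o(1). \tag{11}
$$

The ringing part obeys $\dot\beta=-z\beta-\dot b_s$. After leaving a window at time $t_a$, its modulus equals $|\beta(t_a)|e^{-\kappa(t-t_a)}$ up to a remainder. By Young's inequality, the supremum of this remainder and $\sqrt\kappa$ times its $L^2$ norm are both $O(1/M)$. In particular, each window is entered with $b=O(1/M)$.

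A window lasts a time $O(M/\sqrt D)$, during which $|b|\le CM$. The velocity changes by $O(\kappa M^3/\sqrt D)=o(1)$. So the sweep is asymptotically linear and lossless, and at the exit

$$
|\beta|^2=\left|\int_{-\infty}^{\infty}e^{i\pi rv_cx^2/2}dx\right|^2+O(1/M)+o(1)=\frac{2}{r|v_c|}+O(1/M)+o(1). \tag{12}
$$

Up to $O(1/M)+o(1)$ in $L^1$, the function $\kappa|b|^2$ is therefore a sum of exponential pulses of area $1/(r|v_c|)$. Multiplication by $-u\varphi_y(j)/\pi$ gives the impulse (6).

Each pulse has one sign, so the velocity moves from $v_c$ to $v_+$ without overshoot, up to the same error. The provisional bounds thus cannot fail at any first time. Finally, at a fixed distance from the resonances, the equation for $\beta$ gives $|\beta|\le C/(\kappa\sqrt D)$ once the transient has decayed, with $C$ independent of $K$.

The derivatives require a closer look at one crossing. The same analysis will give the entanglement. For a crossing at time $t_c$, put $\sigma=+1$ if it is rising and $\sigma=-1$ if it is falling, and define

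$$
s=\pi rD|v_c|,\qquad \tau=\sqrt s\,(t-t_c),\qquad \rho=\frac{\kappa}{\sqrt s},\qquad \epsilon=\frac{u\rho}{\pi v_c^2}. \tag{13}
$$

Here $s=|\dot\omega_c|/\omega_m^2$ is the sweep rate, and $\rho,\epsilon\to0$. Primes on functions of $\tau$ denote $d/d\tau$, and $\langle\tau\rangle=1+|\tau|$.

Let $Z=z/\sqrt s$ and $B=\sqrt{s/D}\,b$, so that $B'=-ZB+1$. We replace $(Q,\Pi,\delta a)$ by $(s^{1/4}Q,s^{-1/4}\Pi,(-1)^j\delta a)$, which is a local canonical transformation. Equation (4) keeps its form, with $z,\kappa,\gamma,\Omega,G$ replaced by

$$
Z,\quad \rho,\quad \gamma/\sqrt s,\quad \Omega/s,\quad g=\sqrt\epsilon\,\chi B,\qquad\text{where }\chi=\varphi_y(y)/\varphi_y(j).
$$

The strength of $\xi$ becomes $\theta=\gamma(2n_{th}+1)/s$.

We shall use the Fresnel functions

$$
I_0=e^{-i\tau^2/2}\int_{-\infty}^{\tau}e^{ix^2/2}dx,\qquad I_1=\tau I_0+i,\qquad I_2=\tau I_1+iI_0. \tag{14}
$$

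They satisfy

$$
I_n'=-i\tau I_n+nI_{n-1}+\delta_{n0}, \tag{15}
$$

and $I_n=O(|\tau|^{-n-1})$ as $\tau\to-\infty$. They are the only solution that vanishes at $-\infty$, because a solution of $X'=-i\tau X$ has constant modulus.

The next lemma uses a Riccati decoupling of the type introduced by Chang [21].

**Lemma 2.** *Fix a small $\ell>0$ and any $\tau_0$, and put $L=\ell\sqrt s$. On $[-L,\tau_0]$ there are functions $c_1,c_2$ such that $W=\delta a-c_1Q-c_2\Pi$ vanishes on the flow vector, and*

$$
\begin{aligned}
W'&=-ZW+2c_2\,\mathrm{Re}(g^*W)-c_2\xi+\sqrt{2\rho}\,a_{in},\\
Q'&=\Pi,\qquad \Pi'=-\omega_1Q-\omega_2\Pi-2\,\mathrm{Re}(g^*W)+\xi .
\end{aligned}\tag{16}
$$

*The coefficients satisfy*

$$
\begin{gathered}
|g|,|c_2|\le C\sqrt\epsilon\,\langle\tau\rangle^{-1},\qquad |c_1|\le C\sqrt\epsilon\,\langle\tau\rangle^{-2},\\
|\omega_1|\le s^{-1}+C\epsilon\langle\tau\rangle^{-3},\qquad |\omega_2|\le\gamma s^{-1/2}+C\epsilon\langle\tau\rangle^{-2}.
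\end{gathered}\tag{17}
$$

*For $\sigma=+1$, $(B,c_1/\sqrt\epsilon,c_2/\sqrt\epsilon)\to(I_0,-iI_1,iI_2/2)$ uniformly on bounded intervals. For $\sigma=-1$, the same holds with $I_n^*$ in place of $I_n$.*

**Proof.** Substitution shows that Eq. (16) holds exactly if

$$
\begin{aligned}
c_1'&=-Zc_1-ig+\omega_1c_2,& \omega_1&=\Omega/s+2\,\mathrm{Re}(g^*c_1),\\
c_2'&=-Zc_2-c_1+\omega_2c_2,& \omega_2&=\gamma/\sqrt s+2\,\mathrm{Re}(g^*c_2).
\end{aligned}\tag{18}
$$

At $\tau=-L$, we take $c_2=0$ and set $c_1$ equal to the ratio $\delta a/Q$ of the flow vector. This ratio has modulus $\sqrt\epsilon\,|v_cB'/v|$. Then $W$ vanishes on the flow vector at all later times.

On $[-2L,-1]$, the orbit estimates give $|Z|\ge|\tau|/C$, $|Z'|\le C$ and $|Z''|\le C(s^{-1/2}+\epsilon|B|^2)$. The functions $B-1/Z$ and $B-1/Z-Z'/Z^3$ solve $X'=-ZX+\text{source}$, with sources $Z'/Z^2$ and $-(Z'/Z^3)'$. The propagator of this equation has modulus at most one, and its modulus over a length $L/2$ is $e^{-\kappa\ell/2}$.

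Integrating the first equation from $-2L$ gives $|B|\le C/|\tau|$ on $[-3L/2,-1]$. Hence $|Z''|\le C/|\tau|$ there, and the second source is $O(\tau^{-4})$. Integrating the second equation from $-3L/2$ gives

$$
|B-1/Z|\le C|\tau|^{-3}\qquad(-L\le\tau\le-1).
$$

In particular, $|c_1(-L)|\le C\sqrt\epsilon\,L^{-2}$.

Next, $c_1+i\sqrt\epsilon\,\chi/Z^2$ solves the same scalar equation with source

$$
-i\sqrt\epsilon\,\chi(B-1/Z)+i\sqrt\epsilon\,(\chi/Z^2)'+\omega_1c_2 .
$$

The first two terms are $O(\sqrt\epsilon\,|\tau|^{-3})$. Without the last term, we would have $|c_1|\le K_0\sqrt\epsilon\,\tau^{-2}$, with $K_0$ independent of $\ell$.

Assume provisionally that $|c_1|\le2K_0\sqrt\epsilon\,\tau^{-2}$ and $|c_2|\le4K_0\sqrt\epsilon/|\tau|$. Since $|\Omega-1|/s\le C\epsilon s^{-1/2}|B|^2$, the bounds (17) on $\omega_{1,2}$ follow. Using $s^{-1/2}\le\ell/|\tau|$ and integrating Eq. (18), we recover the assumed bounds with $2K_0$ and $4K_0$ replaced by

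$$
K_0[1+O(\ell^2)+o(1)]\qquad\text{and}\qquad K_0[2+O(\ell)+o(1)].
$$

For small $\ell$ these are strict improvements, so the bounds hold throughout. They extend to the bounded interval $[-1,\tau_0]$ by Gronwall's inequality.

On bounded intervals, $Z\to i\sigma\tau$, $\chi\to1$ and $\omega_{1,2}\to0$. By the Arzelà–Ascoli theorem, subsequences converge. Every limit solves Eq. (15), or its conjugate, and vanishes at $-\infty$. Uniqueness proves the last claim. ∎

Two consequences of Eq. (17) will be used repeatedly. First, since $\int|gc_2|\,d\tau=O(\epsilon)$, the propagator of $W$ from $\tau_1$ to $\tau$ is bounded by $Ce^{-\rho(\tau-\tau_1)}$. Second, $\int(\langle\tau\rangle|\omega_1|+|\omega_2|)\,d\tau=O(\ell)$. So the unforced mechanical solution that equals $(0,1)$ at $\tau_1$ satisfies

$$
\Pi=1+O(\ell),\qquad Q=(\tau-\tau_1)[1+O(\ell)]\qquad(-L\le\tau\le\tau_1). \tag{19}
$$

The solution that equals $(1,0)$ at $\tau_1$ has $\Pi=O(1)$ and $Q=O(L)$ on the same interval.

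**Proof of Lemma 1: the derivatives.** Put $\mathsf e=\kappa|\delta\beta|/\sqrt D$, and follow a variation with $|\delta y|+|\delta v|+\mathsf e=O(1)$ through four stages. Adding a multiple of the flow vector does not change the derivative of the return map.

*Free flight.* More than a time $\ell$ from every crossing, $b=O(D^{-1/2})$ and $\beta=O(1/\kappa\sqrt D)$. The equation

$$
\delta\dot\beta=-z\,\delta\beta-iD\varphi_y\beta\,\delta y-\delta\dot b_s
$$

gives $\dot{\mathsf e}\le-\kappa\mathsf e+C(|\delta y|+|\delta v|)$. The variation of the optical force is $O(\mathsf e+\kappa|\delta y|/D)$. Hence $(\delta y,\delta v)$ follows the free oscillator up to $O(1/\kappa)$, and $\mathsf e=O(1/\kappa)$ at the end of the flight. This applies also to the flow vector, whose norm is bounded.

*Approach.* Normalize the scaled variables so that $Q=\sqrt s\,\delta y$, $\Pi=\delta v$ and $\delta a=\sigma\sqrt\epsilon\,v_c\,\delta B$. Then $|W(-L)|\le C\sqrt{\epsilon D}/\kappa$. The decay of $W$ gives $\int|gW|\,d\tau=O(1/\kappa)$, and $W$ is exponentially small at bounded $\tau$.

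Add the multiple of the flow vector that makes $\delta y(t_c)=0$. This leaves $W$ unchanged. By Eq. (19), $p=\delta v(t_c)$ equals the variation of the incoming kick velocity up to $O(\ell)+o(1)$.

*Window.* For a rising crossing, Lemma 2 gives $Q\to p\tau$, $\Pi\to p$ and

$$
\delta B\to-i(p/v_c)(\tau I_1-I_2/2).
$$

We now compare neighbouring orbits at equal optical phase $\psi=\int_{t_c}^tD\varphi\,dt$, and write $\partial$ for this variation. It corresponds to the shift $\delta\tau=-p\tau/2v_c$. Using Eq. (14) and $I_0'=-iI_1$, we find at the exit of the window

$$
\partial v=p+o(1),\qquad \frac{\partial y}{y-j}=\frac{p}{2v_c}+o(1),\qquad \partial\beta=-\frac{p}{2v_c}\beta+o(1). \tag{20}
$$

Complex conjugation gives the same result for a falling crossing.

*Ring-down.* We continue at equal $\psi$ until $t_c+\ell$. For any function $X$ of the state,

$$
\frac{d}{dt}\partial X=\partial\dot X-\zeta\dot X,\qquad \zeta=\frac{\partial\varphi}{\varphi}.
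$$

In particular,

$$
\frac d{dt}(\varphi\,\partial y)=\varphi\,\partial v,\qquad \frac d{dt}\partial\beta=-z\,\partial\beta+\kappa\zeta\beta-\partial\dot b_s+\zeta\dot b_s. \tag{21}
$$

The large phase term has cancelled in the second equation.

Let $\mathcal N(t)$ be one plus the running maximum of $|\partial v|$. Since $|\varphi|$ is comparable with $t-t_c$, the first equation gives $|\zeta|\le C\mathcal N$. Therefore

$$
|\partial b_s|\le C\mathcal N|b_s|,\qquad |\partial\dot b_s|\le C\mathcal ND^{-1/2}\varphi^{-2}.
$$

By Eq. (11) and $\kappa\int|\beta|\,dt\le C$, the source in the second equation has $L^1$ norm at most $C\mathcal N$. So $|\partial\beta|$ and $\sqrt\kappa\,\|\partial\beta\|_2$ are at most $C\mathcal N$. The equation for $\partial v$ now gives

$$
\mathcal N(t)\le C+C\int^t(1+\kappa|\beta|)\,\mathcal N\,dt'+o(1)\,\mathcal N(t).
$$

Gronwall's inequality bounds $\mathcal N$ independently of $M$ and $\ell$.

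Finally, consider $U=v-u\varphi_y|\beta|^2/2\pi$. It obeys

$$
\dot U=-y-\gamma v-\frac{u\kappa}{\pi}\varphi_y(|b|^2-|\beta|^2)-\frac{u}{2\pi}\varphi_{yy}v|\beta|^2+\frac u\pi\varphi_y\mathrm{Re}(\beta^*\dot b_s).
$$

By the preceding bounds, the last three terms and their variations have $L^1$ norms $O(1/M)+o(1)$. Thus $\partial U$ changes by $O(\ell+1/M)+o(1)$. Equations (12) and (20) give its initial value, up to the same error, as

$$
p\left[1+(-1)^j\frac{u}{v_c|v_c|}\right]=p\,\frac{dv_+}{dv_c}.
$$

At $t_c+\ell$, we have $\partial U=\partial v+o(1)$, $\partial y=O(\ell)$ and $\partial\beta=O(1/\kappa\sqrt D)$. The next free flight can therefore begin.

Composing the finitely many stages, and then letting $M\to\infty$ and $\ell\to0$, proves Lemma 1. ∎

## 4 Quantum entanglement

Let $V$ be the covariance matrix of the mechanical and cavity quadratures. Put $\Sigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ and $\Xi=(-\Sigma)\oplus\Sigma$. The smallest symplectic eigenvalue $\eta^-$ of the partial transpose is the largest $\nu$ for which $V+i\nu\Xi\ge0$. The logarithmic negativity is $E_N=\max[0,-\ln2\eta^-]$ [22]. A two-mode Gaussian state is separable exactly when $E_N=0$ [23].

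On a limit cycle, $V$ does not become periodic, because phase diffusion makes it grow along the flow vector [14]. The entanglement nevertheless has a simple late-time form. Define

$$
H(\tau)=\tau|I_0|^2+\mathrm{Im}\,I_0,\qquad J(\tau)=\frac{\tau|I_2|^2+4H}{5}. \tag{22}
$$

**Theorem 2.** *Take a stable limit cycle from Theorem 1 and one of its crossings. Fix $\theta=\gamma(2n_{th}+1)/s>0$. For every initial covariance matrix and all sufficiently late passages through this crossing,*

$$
E_N(\tau)=\max\Big\{0,\ 2\epsilon\Big[\sigma H(\tau)-\frac{\theta}{4}J(\tau)+o(1)\Big]\Big\}. \tag{23}
$$

*The error is uniform for bounded $\tau$, and is independent of the initial state and of the passage.*

The mechanism is that the ringing field records both the position and the momentum of the membrane. Subtracting this record leaves the variable $W$ of Lemma 2. The accumulated thermal spread of the membrane drops out of $W$, and only the noise injected during the crossing remains.

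**Proof.** *Loss of memory.* In the norm $(D^{1/3}Q^2+D^{-1/3}\Pi^2+|\delta a|^2)^{1/2}$, the growth rate of Eq. (4) is at most

$$
C\left(D^{1/3}+|\Omega|D^{-1/3}+|G|D^{-1/6}\right).
$$

Over one period, $\kappa\int|b|^2dt\le C$. Hence $\int|\Omega|\,dt\le C$ and $\int|G|\,dt\le C\sqrt D$. Every propagator over at most one period is therefore bounded by $\exp(CD^{1/3})$.

Modulo the flow vector, a full period acts as the derivative of the return map. By Lemma 1, this is a uniform contraction in a norm that differs from the Euclidean one by powers of $D$. The noise strengths are also bounded by powers of $D$.

Since $W$ vanishes on the flow vector, we can sum a geometric series over past periods. At all late passages,

$$
\langle|W(-L)|^2\rangle\le\exp(CD^{1/3}).
$$

At bounded $\tau$, this initial variance is multiplied by $Ce^{-2\kappa\ell}$. Because $D^{1/3}=o(\kappa)$, its effect is $o(\epsilon)$. We may thus compute the moments of $W$ from vacuum initial values.

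*Residual noise.* Put

$$
S=2\langle|W|^2\rangle,\qquad R=\langle W^2\rangle,\qquad d=2\,\mathrm{Im}(c_1^*c_2),\qquad N=\frac{S-1-d}{2}.
$$

Equations (16) and (18) give exactly

$$
\begin{aligned}
d'&=-2\rho d+2\,\mathrm{Re}(g^*c_2)(1+d)+\gamma d/\sqrt s,\\
R'&=-2ZR+2g^*c_2R+gc_2S+\theta c_2^2,\\
N'&=-2\rho N+2\,\mathrm{Re}(g^*c_2)N+2\,\mathrm{Re}(gc_2R^*)+\theta|c_2|^2-\gamma d/(2\sqrt s).
\end{aligned}\tag{24}
$$

All three quantities start from zero. By Eq. (17) and Gronwall's inequality, they remain $O(\epsilon)$. Inserting this bound into the last equation, we obtain

$$
N=\theta\int_{-L}^{\tau}e^{-2\rho(\tau-x)}|c_2(x)|^2dx+o(\epsilon).
$$

Lemma 2 and dominated convergence now give

$$
d=-\sigma\epsilon\,\mathrm{Im}(I_1^*I_2)+o(\epsilon),\qquad N=\frac{\epsilon\theta}{4}\int_{-\infty}^{\tau}|I_2|^2dx+o(\epsilon).
$$

From Eq. (14), $\mathrm{Im}(I_1^*I_2)=H$. From Eqs. (14) and (15),

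$$
(|I_2|^2)'=4\,\mathrm{Re}(I_1^*I_2),\qquad H'=|I_2|^2-\tau\,\mathrm{Re}(I_1^*I_2).
$$

Thus $J'=|I_2|^2$, and $J(-\infty)=0$. We conclude that

$$
d=-\sigma\epsilon H+o(\epsilon),\qquad N=\epsilon\theta J/4+o(\epsilon). \tag{25}
$$

*Lower bound on $E_N$.* Use the coordinates $(Q,\Pi,\sqrt2\,\mathrm{Re}W,\sqrt2\,\mathrm{Im}W)$. The diagonal blocks of $\Xi$ become $-\Sigma$ and $(1-d)\Sigma$, and its off-diagonal blocks are $O(\sqrt\epsilon)$. The $W$ block of $V+i\nu\Xi$ has smallest eigenvalue

$$
\frac S2-\sqrt{|R|^2+\nu^2(1-d)^2}.
$$

This vanishes at $\nu_0=\tfrac12+d+N+O(\epsilon^2)$. Hence $\eta^-\le\nu_0$.

*Upper bound on $E_N$.* We have $V\ge V^0$, where $V^0$ contains only the noise injected after $\tau=-L$. Its $W$ block is the one just computed, up to $o(\epsilon)$.

Let $\Phi$ be the unforced mechanical propagator in Eq. (16), and define

$$
\mathbf m=\mathsf T\begin{pmatrix}Q\\ \Pi\end{pmatrix},\qquad \mathsf T=\mathrm{diag}(L^{-3/2},L^{-1/2})\,\Phi(-L,\tau).
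$$

For the process with covariance $V^0$,

$$
\mathbf m=\int_{-L}^{\tau}\mathbf h(x)\,[\xi-2\,\mathrm{Re}(g^*W)]\,dx .
$$

By Eq. (19), $\mathbf h(x)=L^{-1/2}(-1-x/L,\ 1)^T$, with relative errors $O(\ell)$. For small $\ell$, the $\xi$ term therefore has covariance at least $\theta/C$ times the identity. The other term has root-mean-square size $O(\sqrt{\epsilon/L}\,\ln L)$. The correlation of the $\xi$ term with $W(\tau)$ is at most $C\theta L^{-1/2}\int|c_2|\,dx$, which is of the same order.

Thus $\mathbf m$ has covariance bounded below, and its correlation with $W$ is $o(\sqrt\epsilon)$. Also $\|\mathsf T\|=O(L^{-1/2})$, by Eq. (19) and the sentence after it. The mechanical block $V_m$ and the off-diagonal block $V_{mW}$ of $V^0$ consequently satisfy

$$
V_m\ge L/C,\qquad V_{mW}^TV_m^{-1}V_{mW}=o(\epsilon).
$$

For $0\le\nu\le1$, the Schur complement of the mechanical block in $V^0+i\nu\Xi$ then differs from the $W$ block by $o(\epsilon)$. It follows that $\eta^-\ge\nu_0-o(\epsilon)$.

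The two bounds give $-\ln2\eta^-=-2d-2N+o(\epsilon)$. With Eq. (25), this is Eq. (23). ∎

The same calculation without transposition gives the symplectic eigenvalue $\tfrac12+N+o(\epsilon)>\tfrac12$. So $V$ is a physical covariance matrix, and the entanglement is not caused by a positivity violation of the Brownian noise model.

We now read off the consequences of Eq. (23). At resonance, $I_0(0)=\sqrt{\pi/2}\,e^{i\pi/4}$, so $H(0)=\sqrt\pi/2$ and $J(0)=2\sqrt\pi/5$. Since $n_{th}\to\infty$ at fixed $\theta$, we have $\theta\simeq2\gamma_mk_BT/(\hbar|\dot\omega_c|)$. At a rising crossing, in physical units and to leading order,

$$
\boxed{\;E_N=\frac{2\sqrt\pi\,P\kappa_c}{m\dot q^{\,2}\,\omega_l\sqrt{\dot\omega_c}}\,\max\Big(0,\,1-\frac{T}{T_*}\Big),\qquad k_BT_*=\frac{5\hbar\dot\omega_c}{2\gamma_m}\;} \tag{26}
$$

The power, the mass and the linewidth affect $T_*$ only through the crossing velocity. The usual condition for coherent mechanical motion is $k_BT\lesssim\hbar\omega_m^2/\gamma_m$ [1,17]. The threshold (26) exceeds this scale by the factor $5s/2$, which diverges in the limit (5).

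Around a rising crossing, the leading term of Eq. (23) is

$$
\frac{\epsilon}{2}\left[(5-\theta)J-\tau|I_2|^2\right],\qquad J>0 .
$$

For $T<T_*$, the state is therefore entangled at every fixed $\tau\le0$. For $T>T_*$, it is separable at every fixed $\tau\ge0$, although weaker entanglement can survive before the crossing. At large positive $\tau$, $H\simeq2\pi\tau$ and $J\simeq2\pi\tau^5/5$. For small $\theta$, the limiting pulse thus peaks at $\tau\simeq(4/\theta)^{1/4}$, with height $(16\pi/5)\,\epsilon\,(4/\theta)^{1/4}$. Well below $T_*$, the peak falls only as $T^{-1/4}$.

Falling crossings are separable at every fixed $\tau$, because $H>0$ everywhere. For $\tau\le0$, this follows from $4H=5J-\tau|I_2|^2$. For $\tau>0$, both Fresnel integrals are nonnegative, so $|I_0|\ge\sqrt{\pi/2}$. This gives $H>0$ for $\tau\ge1$. For $0<\tau\le1$, it suffices to note that

$$
\mathrm{Im}\,I_0=\sqrt{\frac\pi2}\sin\Big(\frac\pi4-\frac{\tau^2}2\Big)-\int_0^\tau\sin\frac{\tau^2-x^2}{2}\,dx\ge-\frac\tau2 .
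$$

Every resonance is crossed once in each direction per cycle. At these temperatures, exactly one of the two crossings can carry the pulse.

For the parameters of [8], $s\approx2.0\times10^4|v_c|$, and Eq. (26) gives $T_*\approx24\,|v_c|$ K. At the centre of an orbit with an amplitude of one wavelength, $|v_c|\approx4$ and $T_*\approx96$ K. By comparison, $\hbar\omega_m^2/k_B\gamma_m\approx0.5$ mK. At $P=0.21$ W, the prefactor in Eq. (26) is about $0.11\,|v_c|^{-5/2}$. These numbers are evaluations of the leading-order formula at $\rho\approx0.35/\sqrt{|v_c|}$, and we claim no error bound at that finite value.

## 5 Summary

We have analysed a MIMOS in the ELAR for fast passage through resonance. The classical return map converges, with its derivatives, to that of the kick law (6). This proves the existence of the ladder of attractors and stable sawtooth cycles counted in Eq. (9). On every stable cycle obtained in this way, the late-time entanglement at a crossing follows the profile (23), whatever the initial state and the accumulated phase diffusion. At resonance on a rising crossing, it disappears at $k_BT_*=5\hbar\dot\omega_c/2\gamma_m$.

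The count is a lower bound, since we have not treated orbits that are reversed by a kick. The entanglement is of order $\kappa_c/\sqrt{|\dot\omega_c|}$, and is therefore small deep in the limit. As in [8], it is calculated from the linearized equations with Markovian noise. At late times or high temperatures, the fluctuations can exceed the range in which linearization describes the full quantum state. Extending Eq. (23) to that situation remains open.
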